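\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\def\<{\langle}
\def\>{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ld}{\lambda}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\tcS}{\widetilde{\mathcal{S}}}
\newcommand{\tphi}{\widetilde{\varphi}}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the flag realization of type A quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
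The Maffei--Nakajima isomorphism attaches a flag to a quiver representation by solving a system of equations in linear maps.
Under a vanishing assumption, Im, Lai and Wilbert found the solution and described the flag by kernels of paths.
We derive their theorem, for every partition, from one block of the system and the fact that a Slodowy slice meets its orbit in a single point.
An example shows that the assumption has to include the paths between distinct framing vertices.
We then recover the kernel relations for the irreducible components of two-row Springer fibers by a dimension count.
\end{abstract}

\maketitle

%=============================================
\section{Introduction}
%=============================================

\subsection{An overview}
Nakajima conjectured in \cite{Na94} that the Slodowy variety $\tcS_\ld$ of a partition $\ld$ is a quiver variety $M_\ld$ of type A.
Maffei \cite{Maf05} constructed an isomorphism $\tphi_\ld\colon M_\ld\to\tcS_\ld$, whose value at a point is read off from the solution to a system of equations.
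The main theorem of Im--Lai--Wilbert \cite[Theorems~4.2 and~4.6]{ILW} makes this value explicit when certain paths in the quiver vanish.
Their proof exhibits a candidate solution and checks that it is admissible, stable and transversal.
It then appeals to Maffei's uniqueness lemma, which is proved by a double induction on matrix blocks.

The proof given here (Lemma~\ref{lem:sol} and Theorem~\ref{thm:flag}) needs none of these checks and does not use uniqueness.
The unknowns of the system are pairs of maps $S_l,T_l$.
In any solution, one block of the equations shows inductively that $S_lT_l=gxg^{-1}$, where $x$ is the standard nilpotent and $g$ is $S_l$ extended by the identity.
Since $S_lT_l$ also lies in the Slodowy slice at $x$, it equals $x$, and this forces $g=1$.

The vanishing assumption requires some care.
As printed in \cite[Lemma~4.1]{ILW}, it lists only paths that return to the framing vertex where they start, whereas the proof there also uses the paths between two different framing vertices.
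We work with the assumption that is actually used, namely \eqref{eq:T}.
It is necessary as well as sufficient for the explicit solution, and the flag formula is false under the literal reading (Example~\ref{ex:32}).
Both readings hold at every point of a Springer fiber.

The irreducible components of two-row Springer fibers were described by Fung \cite{Fun03} and Stroppel--Webster \cite{SW12} in terms of cup diagrams.
In \cite[Theorem~5.7]{ILW} this description is translated into kernel relations on quiver representations, by way of a long induction on ``hooks'' in paths.
We obtain that theorem as well (Theorem~\ref{thm:comp}), with the induction replaced by one dimension count.

Other constructions of an isomorphism between quiver varieties and slices are known.
Mirkovi\'c--Vybornov \cite{MV22} obtain explicit formulas by changing the slice, and Nakajima--Takayama \cite{NT17} use Hanany--Witten transitions of bow varieties.
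The present article is about Maffei's own map.
The formulas for the solution, the flag and the cup relations are those of \cite{ILW}.
Comparing the products $ST$ and $TS$ along a chain of maps goes back to Kraft--Procesi \cite{KP79}.
Proposition~\ref{prop:Spr} is a type A instance of Lusztig's description of Lagrangian quiver varieties by quotients of a fixed module (see \cite{Lu98,ST11}).

\subsection{Organization}
Sections~\ref{sec:Naka} and~\ref{sec:iso} set up $M_\ld$, $\tcS_\ld$ and $\tphi_\ld$.
Section~\ref{sec:exp} contains the proof of the main theorem, followed by the example on its assumption.
Springer fibers and their components are treated in Section~\ref{sec:appl}.

%=============================================
\section{Nakajima quiver varieties of type A}\label{sec:Naka}
%=============================================

\subsection{Subspaces attached to a partition}
Fix a partition $\ld=(\ld_1,\dots,\ld_r)$ of $n$ with $r\ge2$, so that each part is a vertex of the quiver of type $A_{n-1}$.
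Let $\CC^n$ have a basis $\{t_{i,h}\mid 1\le i\le r,\ 1\le h\le\ld_i\}$, where $t_{i,h}$ sits in row $i$ and column $h$ of the Young diagram.
Define $x(t_{i,h})=t_{i,h-1}$, with the convention that a symbol outside the diagram is zero.
For $l\ge0$ put
\begin{equation}
N_l=\ker x^l=\<t_{i,h}\mid h\le l\>,\quad
D'_l=\im x^l=\<t_{i,h}\mid h\le\ld_i-l\>,\quad
E_l=\<t_{i,\ld_i-l}\mid \ld_i>l\>.
\end{equation}
Thus $E_l$ is spanned by the last boxes in the rows of $D'_l$, and
\begin{equation}\label{eq:E}
D'_l=D'_{l+1}\oplus E_l=\sum_{m\ge0}x^mE_l.
\end{equation}
Restrictions of $x$ are again written $x$.

\subsection{The quiver variety $M_\ld$}
For $1\le j\le n-1$, let $D_j$ be the vector space with basis $\{t_i\mid\ld_i=j\}$.
For $0\le l\le n$, let $V_l$ be a vector space of dimension $\dim N_l-l$; in particular $V_0=V_n=0$.
A \emph{quiver representation} $(A,B,\Gamma,\Delta)$ consists of linear maps
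\[
A_l\colon V_l\to V_{l+1},\qquad B_l\colon V_{l+1}\to V_l,\qquad
\Gamma_j\colon D_j\to V_j,\qquad \Delta_j\colon V_j\to D_j.
\]
For $p\le q$ we abbreviate paths as follows, an empty product being the identity:
\[
A_{p\to q}=A_{q-1}\cdots A_p,\quad B_{q\to p}=B_p\cdots B_{q-1},\quad
\Gamma_{q\to p}=B_{q\to p}\Gamma_q,\quad \Delta_{p\to q}=\Delta_qA_{p\to q}.
\]

\begin{defn}
A representation is \emph{admissible} if $B_lA_l=A_{l-1}B_{l-1}+\Gamma_l\Delta_l$ for $1\le l\le n-1$.
It is \emph{stable} if the images of the $\Gamma_j$ generate $\bigoplus_lV_l$ under $A$ and $B$.
The \emph{quiver variety} $M_\ld$ is the quotient of the set of stable admissible representations by $\prod_l\GL(V_l)$.
Its points are written $[A,B,\Gamma,\Delta]$.
\end{defn}

%=============================================
\section{Maffei--Nakajima isomorphism}\label{sec:iso}
%=============================================

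\subsection{Slodowy varieties and Springer fibers}
Define $y_l\in\mathrm{End}(D'_l)$ by
\[
y_l(t_{i,h})=h(\ld_i-l-h)\,t_{i,h+1}.
\]
Then $(x,y_l,[x,y_l])$ is an $\mathfrak{sl}_2$-triple on $D'_l$, possibly the zero triple.
The \emph{Slodowy variety} $\tcS_\ld$ consists of the pairs $(u,F_\bullet)$ of an endomorphism and a complete flag of $\CC^n$ such that $[u-x,y_0]=0$ and $uF_l\subseteq F_{l-1}$ for all $l$.
The pairs with $u=x$ form the \emph{Springer fiber} $\cB_\ld$, which we also view as a set of flags.

We shall use the classical fact that the Slodowy slice at a nilpotent element meets the orbit of that element in no other point.
In our notation it reads as follows.

\begin{lemma}[{\cite[Proposition~3.7.15]{CG97}}]\label{lem:slice}
If $g\in\GL(D'_l)$ and $[gxg^{-1}-x,y_l]=0$, then $gxg^{-1}=x$.
\end{lemma}

\subsection{Maffei's system}
Let $(A,B,\Gamma,\Delta)$ be admissible.
Define $\gamma_l\colon D'_l\to V_{l+1}$ and $\delta_l\colon V_{l+1}\to E_l\subseteq D'_l$ by
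\begin{equation}
\begin{aligned}
\gamma_l(t_{i,1})&=\Gamma_{\ld_i\to l+1}(t_i), &&\gamma_l(t_{i,h})=0\ \text{ for }h>1,\\
\delta_l(v)&=\sum_{i:\,\ld_i>l}\nu_i\,t_{i,\ld_i-l}, &&\text{where }\sum_{j>l}\Delta_{l+1\to j}(v)=\sum_{i:\,\ld_i>l}\nu_i\,t_i.
\end{aligned}
\end{equation}
Put $\tV_l=V_l\oplus D'_l$, so that $\tV_0=\CC^n$ and $\tV_n=0$.
For $0\le l\le n-1$ consider
\begin{equation}\label{eq:blocks}
\tA_l=\begin{pmatrix}A_l&\gamma_l\\0&T_l\end{pmatrix}\colon\tV_l\to\tV_{l+1},
\qquad
\tB_l=\begin{pmatrix}B_l&0\\\delta_l&S_l\end{pmatrix}\colon\tV_{l+1}\to\tV_l,
\end{equation}
where $T_l\colon D'_l\to D'_{l+1}$ and $S_l\colon D'_{l+1}\to D'_l$ are unknown.
In \cite{ILW}, the maps $\tA_0$ and $\tB_0$ are also called $\widetilde\Gamma_1$ and $\widetilde\Delta_1$.

\begin{defn}[{cf.\ \cite[Definition~16 and Lemma~18]{Maf05}}]
\emph{Maffei's system} consists of the equations
\begin{align}
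\tA_l\tB_l&=\tB_{l+1}\tA_{l+1} &&(0\le l\le n-2),\label{eq:M1}\\
[\delta_l\gamma_l+S_lT_l-x,\ y_l]&=0 &&(0\le l\le n-1),\label{eq:M2}
\end{align}
and the following triangularity conditions, for each $t_{i,h}$ in the domain of the map concerned:
\begin{equation}\label{eq:M3}
\begin{aligned}
T_l(t_{i,h})-t_{i,h-1}&\in\<t_{p,q}\in D'_{l+1}\mid q\ge h,\ \ld_p-q\le\ld_i-h\>,\\
S_l(t_{i,h})-t_{i,h}&\in\<t_{p,q}\in D'_{l}\mid q>h,\ \ld_p-q<\ld_i-h\>.
\end{aligned}
\end{equation}
\end{defn}

\begin{prop}[{\cite[Theorem~8, Lemmas~15, 18 and~19]{Maf05}}]\label{prop:Maf}
Maffei's system has a unique solution, and the assignment
\begin{equation}\label{eq:phi}
\tphi_\ld[A,B,\Gamma,\Delta]=(u,F_\bullet),\qquad u=\tB_0\tA_0,\qquad F_l=\ker(\tA_{l-1}\cdots\tA_0),
\end{equation}
is an isomorphism $M_\ld\to\tcS_\ld$.
\end{prop}

In the proof of the main theorem, this proposition serves only as the definition of $\tphi_\ld$.

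%=============================================
\section{Explicit description of the isomorphism}\label{sec:exp}
%=============================================

\subsection{Flag realization of $M_\ld$}
We begin with three properties of an arbitrary solution to Maffei's system:
\begin{align}
T_lS_l&=\delta_{l+1}\gamma_{l+1}+S_{l+1}T_{l+1},\label{eq:a}\\
[S_lT_l-x,\ y_l]&=0,\label{eq:b}\\
T_l|_{E_l}&=x|_{E_l}.\label{eq:c}
\end{align}
The first is the lower right block of \eqref{eq:M1}.
The second is \eqref{eq:M2}, since $\gamma_ly_l=0$ and $y_l\delta_l=0$.
The third follows from \eqref{eq:M3}, since $\ld_i-h=l$ for $t_{i,h}\in E_l$ while $\ld_p-q>l$ for $t_{p,q}\in D'_{l+1}$.

\begin{lemma}[Explicit solution; cf.\ {\cite[Lemmas~4.1 and~4.5]{ILW}}]\label{lem:sol}
Let $(A,B,\Gamma,\Delta)$ be admissible, and assume that
\begin{equation}\label{eq:T}
\Delta_{l\to j'}\Gamma_{j\to l}=0\qquad\text{whenever }2\le l\le\min(j,j').
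\end{equation}
Then, in any solution to Maffei's system, $T_l=x$ and $S_l$ is the inclusion for all $l$.
\end{lemma}

\begin{proof}
We use descending induction on $l$, starting from $D'_{n-1}=0$.
Assumption \eqref{eq:T} says that $\delta_m\gamma_m=0$ for $m\ge1$.
Hence \eqref{eq:a} and the induction hypothesis give $T_lS_l=x$ on $D'_{l+1}$.

Let $g$ be the endomorphism of $D'_l=D'_{l+1}\oplus E_l$ that is $S_l$ on $D'_{l+1}$ and the identity on $E_l$.
It is invertible, because $g-1$ strictly raises the column index by \eqref{eq:M3}.
We have $T_lg=x$ on $D'_{l+1}$ by the previous paragraph, and on $E_l$ by \eqref{eq:c}.
Therefore
\[
S_lT_l=gT_l=gxg^{-1}.
\]
By \eqref{eq:b} and Lemma~\ref{lem:slice}, $g$ commutes with $x$.
As $g$ is the identity on $E_l$, it follows from \eqref{eq:E} that $g=1$.
Thus $S_l$ is the inclusion and $T_l=x$.
\end{proof}

For $1\le l\le n-1$, define a map on the span of the first $l$ columns by
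\begin{equation}
\psi_l\colon N_l\to V_l,\qquad t_{i,h}\mapsto A_{h\to l}\Gamma_{\ld_i\to h}(t_i).
\end{equation}
In the notation of \cite{ILW}, this is the block matrix
$\begin{pmatrix}A_{1\to l}\Gamma_{\to1}&\cdots&A_{h\to l}\Gamma_{\to h}&\cdots&\Gamma_{\to l}\end{pmatrix}$.

\begin{thm}[Flag realization; cf.\ {\cite[Theorems~4.2 and~4.6]{ILW}}]\label{thm:flag}
Let $[A,B,\Gamma,\Delta]\in M_\ld$ satisfy \eqref{eq:T}, and let $(u,F_\bullet)$ be its image under $\tphi_\ld$.
Then $u=x+\delta_0\gamma_0$ and
\[
F_l=\ker\psi_l\qquad(1\le l\le n-1).
\]
\end{thm}

\begin{proof}
Substituting Lemma~\ref{lem:sol} into \eqref{eq:blocks} gives the formula for $u$.
It also shows that $\tA_0,\tA_1,\dots$ move $t_{i,h}$ to the left, one box at a time, until it becomes $t_{i,1}\in D'_{h-1}$.
The next map sends it to $\Gamma_{\ld_i\to h}(t_i)\in V_h$, and the later ones act by $A$.
Hence
\[
\tA_{l-1}\cdots\tA_0(t_{i,h})=
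\begin{cases}
\psi_l(t_{i,h})\in V_l&\text{if }h\le l,\\
t_{i,h-l}\in D'_l&\text{if }h>l.
\end{cases}
\]
This is the direct sum of $\psi_l$ and an isomorphism, so its kernel $F_l$ equals $\ker\psi_l$.
\end{proof}

\subsection{An example on the assumption}
The converse of Lemma~\ref{lem:sol} holds as well.
Indeed, if every $T_l$ is $x$ and every $S_l$ is the inclusion, then \eqref{eq:a} gives $\delta_m\gamma_m=0$ for $m\ge1$, which is \eqref{eq:T}.
So the explicit solution of \cite{ILW} is valid at exactly the points covered by Lemma~\ref{lem:sol}.

The assumption displayed in \cite[Lemma~4.1]{ILW} consists of the cases $j=j'$ of \eqref{eq:T}.
The admissibility check in its proof needs the whole block $\Delta_{l\to}\Gamma_{\to l}=\delta_{l-1}\gamma_{l-1}$ to vanish for $l\ge 2$.
The next example shows that the cases $j\ne j'$ cannot be dropped from Theorem~\ref{thm:flag} either.
For a two-row partition we write $e=t_1$, $f=t_2$, $e_h=t_{1,h}$ and $f_h=t_{2,h}$.

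\begin{ex}\label{ex:32}
Let $\ld=(3,2)$, so that $D_2=\<f\>$ and $D_3=\<e\>$.
Take $V_1=\<\alpha_1\>$, $V_2=\<\alpha_2,\beta_2\>$, $V_3=\<\alpha_3,\beta_3\>$ and $V_4=\<\beta_4\>$.
Let the only nonzero values on basis vectors be
\[
A\colon\beta_2\mapsto\beta_3\mapsto\beta_4,\qquad
B\colon\beta_4\mapsto\alpha_3\mapsto\alpha_2\mapsto\alpha_1,\qquad
\Gamma\colon f\mapsto\beta_2,\ e\mapsto\alpha_3,\qquad
\Delta\colon\beta_3\mapsto e.
\]
This representation is stable, and it is admissible because $AB=0$ and $BA=\Gamma\Delta$.
The cases $j=j'$ of \eqref{eq:T} hold, since $\Delta_2=0$ and both $A$ and $\Delta$ kill every $\alpha_l$.
On the other hand $\Delta_{2\to3}\Gamma_2(f)=e$, so $\delta_1\gamma_1(f_1)=e_2$.

Here $\ker\psi_1=\<f_1\>$, and we claim that $f_1\notin F_1$.
Otherwise $T_0f_1=0$, so $S_0T_0-x$ kills $f_1$.
By \eqref{eq:b} it also kills $y_0f_1=f_2$.
Since $T_0f_2=f_1$ by \eqref{eq:c}, we get $S_0f_1=f_1$, and hence $T_0S_0f_1=0$.
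But $T_1f_1=0$ by \eqref{eq:c}, so \eqref{eq:a} gives $T_0S_0f_1=e_2$, a contradiction.
\end{ex}

%=============================================
\section{Applications}\label{sec:appl}
%=============================================

\subsection{Springer fibers via quiver representations}
For any $\ld$, Theorem~\ref{thm:flag} lets us invert $\tphi_\ld$ on the Springer fiber.
Let $F_\bullet\in\cB_\ld$, and note that $F_l\subseteq N_l$.
Define a representation $R(F_\bullet)$ on the spaces
\[
V_l=N_l/F_l
\]
by letting $A_l$ be induced by the inclusion and $B_l$ by $x$, and by setting $\Gamma_{\ld_i}(t_i)=t_{i,\ld_i}+F_{\ld_i}$ and $\Delta=0$.

\begin{prop}\label{prop:Spr}
For $F_\bullet\in\cB_\ld$ we have $\tphi_\ld^{-1}(x,F_\bullet)=[R(F_\bullet)]$.
Moreover, $\tphi_\ld^{-1}(\cB_\ld)$ is the locus $\Delta=0$ in $M_\ld$.
\end{prop}

\begin{proof}
Both $B_lA_l$ and $A_{l-1}B_{l-1}$ are induced by $x$, so $R(F_\bullet)$ is admissible.
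Its map $\psi_l$ is the projection $N_l\to N_l/F_l$.
This map is onto, so $R(F_\bullet)$ is stable, and Theorem~\ref{thm:flag} sends it to $(x,F_\bullet)$.
Conversely, any point with $\Delta=0$ satisfies \eqref{eq:T} and has $u=x$ by the same theorem.
\end{proof}

\subsection{Components of two-row Springer fibers}
From here on $\ld=(n-k,k)$, so that $\dim N_m=2m$ for $m\le k$.
A \emph{cup diagram} $a$ on the vertices $1,\dots,n$ has $k$ cups and $n-2k$ downward rays, with no crossings, and each vertex lies on exactly one of them.
A cup $(i,j)$, where $i<j$, has \emph{size} $m=\frac12(j-i+1)\le k$.
This is the number of cups nested in it, itself included.
The \emph{cup relation} is
\begin{equation}\label{eq:cup}
F_j=x^{-m}F_{i-1}.
\end{equation}
Since $\dim N_m=\dim F_j-\dim F_{i-1}$, it is equivalent to $x^mF_j=F_{i-1}$.
For a ray at $i$ with $c$ cups to its left, the \emph{ray relation} is
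\begin{equation}\label{eq:ray}
F_i=x^{-c}(\im x^{n-k-i+2c})=\<e_1,\dots,e_{i-c},f_1,\dots,f_c\>.
\end{equation}

\begin{prop}[{\cite[Theorem~5.2]{Fun03}, \cite[Proposition~7]{SW12}}]\label{prop:Fung}
The irreducible components $K_a$ of $\cB_\ld$ are indexed by the cup diagrams $a$.
A flag in $\cB_\ld$ lies in $K_a$ exactly when it satisfies all cup and ray relations of $a$.
\end{prop}

\begin{lemma}[cf.\ {\cite[Lemma~5.3]{ILW}}]\label{lem:ray}
For a flag in $\cB_\ld$, the cup relations of $a$ imply its ray relations.
\end{lemma}

\begin{proof}
Consider a ray at $i$ with $c$ cups to its left.
The sizes of the outermost cups add up to $c$ on its left and to $k-c$ on its right.
Apply their relations going up from $F_0=0$ and going down from $F_n=\CC^n$, using $F_{l-1}\subset F_l$ to pass a ray at $l$.
This gives $N_c\subseteq F_i\subseteq\im x^{k-c}$.
On $\im x^{k-c}/N_c$ the map $x$ has a single Jordan block, and hence only one invariant subspace of each dimension.
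Now \eqref{eq:ray} follows.
\end{proof}

\begin{thm}[Quiver realization of the components; cf.\ {\cite[Theorem~5.7]{ILW}}]\label{thm:comp}
The component $\tphi_\ld^{-1}(K_a)$ consists of the points $[A,B,\Gamma,0]\in M_\ld$ such that, for each cup $(i,j)$ of $a$,
\begin{equation}\label{eq:ker}
\ker B_{b\to i-1}=\ker A_{b\to j},\qquad\text{where }b=\tfrac12(i+j-1).
\end{equation}
\end{thm}

\begin{proof}
By Propositions~\ref{prop:Spr} and~\ref{prop:Fung} and Lemma~\ref{lem:ray}, it is enough to show that \eqref{eq:ker} for $R(F_\bullet)$ is equivalent to \eqref{eq:cup}.
Let $m$ be the size of the cup, so that $b=i-1+m$.
The two kernels in $N_b/F_b$ are $(x^{-m}F_{i-1})/F_b$ and $(F_j\cap N_b)/F_b$.
Thus \eqref{eq:ker} reads
\begin{equation}\label{eq:cap}
F_j\cap N_b=x^{-m}F_{i-1}.
\end{equation}
Suppose that either \eqref{eq:cup} or \eqref{eq:cap} holds.
Then $N_m\subseteq F_j$.
The quotient $F_j/N_m$ has dimension $j-2m=i-1$, so it is killed by $x^{i-1}$.
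Hence $F_j\subseteq N_b$, and the two relations coincide.
\end{proof}

\begin{rmk}
Although they are redundant, the ray relations can be translated too.
As $F_i$ is $x$-invariant of dimension $i$, relation \eqref{eq:ray} says that $e_{i-c},f_c\in F_i$.
By Theorem~\ref{thm:flag}, this means
\[
A_{i-c\to i}\Gamma_{n-k\to i-c}(e)=0\qquad\text{and}\qquad A_{c\to i}\Gamma_{k\to c}(f)=0,
\]
where the second equation is void for $c=0$.
For $c=0$ this agrees with \cite[Proposition~5.8]{ILW}.
For $c\ge1$ it should replace the criterion $B_iA_i=0$ given there.
For instance, if $\ld=(4,3)$, $i=3$ and $c=1$, then $F_3=\<e_1,e_2,f_1\>$, and $B_3A_3$ sends the class of $f_3$ in $N_3/F_3$ to the nonzero class of $f_2$.
\end{rmk}

\end{document}
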